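\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb E}
\def\JJ{{\bf J}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\eps{\varepsilon}
\newcommand{\stat}[2]{\par\bigskip\noindent{\bf #1}.\qquad{\sl #2}\par\bigskip}
\newcommand{\pf}[1]{\par\noindent{\it #1}.\quad}
\def\qed{\hfill$\square$\par\medskip}
\begin{document}

\title{Free coherent states and the space of states\\ of the Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A corrected form of the noncommutative replica symmetry breaking is proved for
the Sherrington--Kirkpatrick model at all temperatures. Two spin configurations
define a functional on the algebra generated by $p$ copies of the disorder. We
show that it is an explicit integral of free coherent states, determined by the
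overlap and the Parisi order parameter. At zero temperature this holds for every
pair of near ground states. We also identify the space of these states: it is
ultrametric, and each of its points lies in an approximate copy of any finite
ultrametric space.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the noncommutative replica approach to the
Sherrington--Kirkpatrick (or SK) model, proposed by Kozyrev \cite{K}. The
approach has three parts. The matrix of interactions is replaced by a normalized
sum of $p$ independent copies, which for large $N$ are described by the quantum
Boltzmann algebra. The phase transition is described by free coherent states.
These states lead to an ultrametric space and to a $p$--adic representation of
the Cuntz algebra. In \cite{K} the coherent states are a mean field ansatz, and
the ultrametric space is drawn from this ansatz.

We derive both from the Hamiltonian. The main result, Theorem 3, computes the
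matrix element of any polynomial in the copies of the disorder between two spin
configurations. At positive temperature the exceptional pairs have exponentially
small Gibbs weight. At zero temperature there are no exceptions among the near
ground states. Theorem 4 describes the space of near ground states.

For one matrix such matrix elements are known in physics as staggered
correlations. They were studied by nonrigorous methods by Sompolinsky \cite{S},
Dasgupta and Sompolinsky \cite{DS}, M\'ezard and Parisi \cite{MP}, and, for two
states with a given overlap, in \cite{BCKP}. The one matrix Gibbs averages should
be credited to these works as predictions. Rigorously, the correlation matrix was
identified above the critical temperature in \cite{BSXY}. The free energy of
orthogonally invariant models was recently found in \cite{O1}. One may expect its
derivative in the spectrum to give the case of one matrix and one configuration;
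we do not use this result.

Ultrametricity of typical Gibbs samples was proved by Panchenko under the
Ghirlanda--Guerra identities \cite{P1}, and for the unperturbed SK model by Aronow
and Lopatto \cite{AL1}. Such theorems do not control all near ground states. That
ultrametricity can be seen in constrained free energies was argued in \cite{FPV}
and posed as a problem by Talagrand, see \cite[Section 15.7]{Tb} and \cite{P2}.
Existence of some pairs and trees of near optimal states was shown in \cite{ACZ},
\cite{CPS}. Our statements hold for every near ground state.

We use the interpolation of Guerra \cite{G} and its two replica form due to
Talagrand \cite{T}. The new ingredients are a transfer principle for Lipschitz
observables, uniform down to zero temperature, and a positivity property of
matrix moments.

The paper is arranged in the following way.

In Section 2 we define the replica functional and recall the Parisi formula.

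In Section 3 we introduce the coherent states and formulate the theorems.

In Section 4 we prove the transfer principle.

In Section 5 we compute the matrix elements and prove Theorem 3.

In Section 6 we prove Theorem 4.

In Section 7 we obtain the spectral law and the Cuntz state.

In Section 8 we discuss the results.

\section{The quenched replica functional}

Let $\JJ=(J_0,\dots,J_{p-1})$ be independent real symmetric Gaussian $N\times N$
matrices. The entries on and above the diagonal are independent, centered, with
variances $(1+\delta_{ik})/N$. Fix a real unit vector $(c_a)$ and put
$$
J=\sum_a c_aJ_a,\qquad H(\sigma)=\frac12\,\sigma^TJ\sigma,\qquad
\sigma\in\{\pm1\}^N .
$$
The coproduct of \cite{K} corresponds to $c_a=p^{-1/2}$. Denote by $G_\beta$ the
Gibbs measure, proportional to $e^{\beta H}$. The near ground states form the set
$$
{\cal G}_\eta=\{\sigma:\ H(\sigma)\ge\max H-\eta N\}.
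$$

The replica statistic sum of \cite{K} is $\E\sum_\sigma e^{\beta H(\sigma)}$. The
law of $J$ does not depend on $p$. Hence this sum, and all the correlators of $J$
which it generates, are the annealed ones for every $N$ and $\beta$. The low
temperature part of Proposition 7 of \cite{K} therefore fails. We keep the copies
of the disorder, leave them quenched, and use matrix elements between spin
configurations.

\stat{Definition 1}{The replica functional of $\sigma,\sigma'$ is
$$
\phi_{\sigma\sigma'}(x)=N^{-1}\sigma^Tx(\JJ)\,\sigma',
$$
where $x$ is a real polynomial in $p$ noncommuting variables. Its value at $x=1$
is the overlap $R(\sigma,\sigma')$.}

Recall the Parisi formula. Let $0<\beta\le\infty$ and let
$\gamma:[0,1)\to[0,\beta]$ be nondecreasing, right continuous and integrable.
Solve
$$
\Phi_q+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad
\Phi(1,x)=\beta^{-1}\log2\cosh\beta x,
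$$
with $\Phi(1,x)=|x|$ for $\beta=\infty$, and put
${\cal P}_\beta(\gamma)=\Phi(0,0)-\frac12\int_0^1q\gamma\,dq$. This functional is
Lipschitz in $L^1$, and
$0\le{\cal P}_\beta-{\cal P}_\infty\le\beta^{-1}\log2$. The limits
$$
f_\beta=\lim\frac1{N\beta}\E\log\sum_\sigma e^{\beta H(\sigma)},\qquad
f_\infty=\lim\frac1N\E\max H
$$
are equal to $\min{\cal P}_\beta$ \cite{T}, \cite{AC2}. The minimizer
$\gamma_\beta$ is unique \cite{AC1}, \cite{CHL}. We put
\be\label{lambda}
\lambda_\beta(q)=\int_q^1\gamma_\beta(s)\,ds .
\ee
For $\beta\le1$ one has $\gamma_\beta\equiv\beta$. For $1<\beta<\infty$ one has
$\lambda_\beta(0)=1$ and $\gamma_\beta>0$ on $(0,1)$, see \cite{L},
\cite[Section 1.2]{AL2}.

At zero temperature we use the following facts. The function $\gamma_\infty$ is
continuous and strictly increasing, with $\gamma_\infty(0)=0$ (\cite{C}, see also
\cite{O2}). The function $\Phi$ is convex and smooth in $x$, with bounded
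derivatives away from $q=1$. Let $V$ be a Brownian motion and
$dX=\gamma_\infty\Phi_x\,dq+dV$, $X_0=0$. Then $\E\Phi_x(q,X_q)^2=q$ on the
support of $d\gamma_\infty$ \cite[Proposition 3]{CHL}, that is, for all $q<1$.

\stat{Lemma 2}{$\lambda_\infty(0)=1$ and $f_\infty=\int_0^1q\gamma_\infty(q)\,dq$.}

\pf{Proof} Write $\gamma=\gamma_\infty$, $m_q=\Phi_x(q,X_q)$,
$h_q=\Phi_{xx}(q,X_q)\ge0$. By the It\^o formula, $dm=h\,dV$ and
$dh=-\gamma h^2dq+\Phi_{xxx}dV$. From $\E m_q^2=q$ we get $\E h_q^2=1$. Hence
$h_0=1$ and $\E h_q=1-\int_0^q\gamma$.

The martingale $m$ is bounded by 1 and $\E m_1^2=1$. So $m_1=\pm1$ and
$\E|m_1-m_q|=\E(1-m_q^2)=1-q$. The H\"older inequality with exponents $4/3$ and
$4$ gives
$$
\int_q^1\E h_s\,ds=\E(m_1-m_q)(V_1-V_q)\le C(1-q)^{5/4}.
$$
Thus $\E h_q\to0$ as $q\to1$. This gives $\E h_q=\lambda_\infty(q)$ and
$\lambda_\infty(0)=1$.

By convexity $|X_1|=m_1X_1$, so
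$\E|X_1|=\int q\gamma+\int\lambda_\infty=2\int q\gamma$. The It\^o formula gives
$\Phi(0,0)=\E|X_1|-\frac12\int q\gamma$, which proves the second identity.\qed

\section{The noncommutative RSB: free coherent states}

The quantum Boltzmann algebra has the generators $A_a$, $A_a^\dag$ and the
relations $A_aA_{a'}^\dag=\delta_{aa'}$. Let $\Omega$ be the vacuum of the free
Fock space and $Q_a=A_a+A_a^\dag$. A polynomial $x$ is identified with the
operator $x(Q_0,\dots,Q_{p-1})$. By the theorem of Wigner and Voiculescu \cite{V},
$N^{-1}\tr x(\JJ)\to(\Omega,x\Omega)$ in $L^2$.

For $0\le\lambda<1$ consider the free coherent state
$$
\Psi_\lambda=\sqrt{1-\lambda^2}\sum_{k\ge0}\lambda^k
\Bigl(\sum_ac_aA_a^\dag\Bigr)^k\Omega,\qquad
A_a\Psi_\lambda=\lambda c_a\Psi_\lambda,
$$
and put $\omega_\lambda(x)=(\Psi_\lambda,x\Psi_\lambda)$. The state $\omega_1$ is
the limit of $\omega_\lambda$ as $\lambda\to1$.

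The Wick polynomials $W_\alpha$, indexed by words $\alpha=a_1\dots a_k$, form a
basis of the polynomials. They are defined by $W_\emptyset=1$, $W_a=Q_a$ and
\be\label{wick}
W_{a\alpha}=Q_aW_\alpha-\delta_{aa_1}W_{a_2\dots a_k}.
\ee
By induction,
$W_\alpha=\sum_{i=0}^kA_{a_1}^\dag\cdots A_{a_i}^\dag A_{a_{i+1}}\cdots A_{a_k}$.
Therefore
\be\label{omega}
\omega_\lambda(W_\alpha)=(k+1)\lambda^kc_\alpha,\qquad
c_\alpha=c_{a_1}\cdots c_{a_k}.
\ee

An event has overwhelming probability if its complement has probability
exponentially small in $N$. The main result is the following.

\stat{Theorem 3}{Fix $0<\beta\le\infty$, a polynomial $x$ and $\theta>0$. Call a
pair $\sigma,\sigma'$ with overlap $R$ coherent if
\be\label{main}
\Bigl|\phi_{\sigma\sigma'}(x)-\sgn(R)\int_0^{|R|}
\omega_{\lambda_\beta(q)}(x)\,dq\Bigr|\le\theta .
\ee
There is $\eta>0$ such that, with overwhelming probability:

(a) for $\beta<\infty$, the pairs which are not coherent have
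$G_\beta^{\otimes2}$--weight at most $e^{-\eta N}$, and the $\sigma$ for which
$\sigma,\sigma$ is not coherent have $G_\beta$--weight at most $e^{-\eta N}$;

(b) for $\beta=\infty$, all pairs $\sigma,\sigma'\in{\cal G}_\eta$, equal or not,
are coherent.}

Thus each level $q$ of the Parisi hierarchy carries one free coherent state. Two
configurations share the levels below their overlap.

The second theorem describes the space of states at zero temperature. We write
$R_{ij}=R(\sigma^i,\sigma^j)$.

\stat{Theorem 4}{Let $q_{ij}=q_{ji}\in[0,1)$, $0\le i<j\le m$, satisfy
$q_{jk}\ge\min(q_{ij},q_{ik})$ for distinct $i,j,k$. For every $\theta>0$ there is
$\eta>0$ such that, with overwhelming probability:

(a) all $\sigma^1,\sigma^2,\sigma^3\in{\cal G}_\eta$ satisfy
$$
|R_{23}|\ge\min(|R_{12}|,|R_{13}|)-\theta,\qquad R_{12}R_{13}R_{23}\ge-\theta;
$$

(b) for every $\sigma^0\in{\cal G}_\eta$ there are
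$\sigma^1,\dots,\sigma^m\in{\cal G}_\theta$ with $|R_{ij}-q_{ij}|\le\theta$ for
all $0\le i<j\le m$.}

In (b) one may take $q_{ij}=1-|i-j|_p$ for $0\le i,j<p^n$. So every near ground
state lies in an approximately isometric copy of the $p$--adic disk, at any finite
resolution, for the distance $1-R$.

\section{The interpolation and the transfer principle}

We consider $d$ configurations at once, as the columns $\sigma^\ell$ of a matrix
$\Sigma\in\{\pm1\}^{N\times d}$. Put $S=\Sigma\Sigma^T$ and
$H(\Sigma)=\sum_\ell H(\sigma^\ell)$. The norm $\|\cdot\|$ is the
Hilbert--Schmidt norm.

An {\it observable} is a sequence of functions $D(\Sigma,\JJ)$ which are bounded
and Lipschitz, uniformly in $N$, for the Hilbert norm
$(N^{-1}\|\Sigma\|^2+\sum_a\|J_a\|^2)^{1/2}$. It is {\it smooth} if its gradient
is also uniformly Lipschitz. The Lasry--Lions regularization \cite{LL} has
constants independent of the dimension. Hence every observable is uniformly
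approximated by smooth ones.

\bigskip
\noindent{\bf The interpolating measure}\qquad
A {\it path} $\pi$ consists of numbers and symmetric $d\times d$ matrices
$$
0=y_0\le y_1\le\dots\le y_{K+1}=b<\infty,\qquad
0=\pi^0\preceq\pi^1\preceq\dots\preceq\pi^K=\pi^{K+1}=\pi_*,
$$
where $\pi_*$ has unit diagonal. Let ${\cal S}_\eps$ be the set of $\Sigma$ with
$\|N^{-1}\Sigma^T\Sigma-\pi_*\|<\eps$. Let $z^1,\dots,z^K$ be independent Gaussian
$N\times d$ matrices, where $z^j$ has independent rows with covariance
$\pi^j-\pi^{j-1}$. For a smooth observable $\tilde D$, called the tilt, and
$u,t\in[0,1]$, put
$$
X_{K+1}=\sqrt u\,H(\Sigma)+\sqrt{1-u}\,\sum_j\tr\Sigma^Tz^j+tN\tilde D(\Sigma,\JJ),
$$
$$
X_K=b^{-1}\log\sum_{\Sigma\in{\cal S}_\eps}e^{bX_{K+1}},\qquad
X_{j-1}=y_j^{-1}\log\E_{z^j}e^{y_jX_j}\quad(1\le j\le K).
$$
For $y_j=0$ the last expression means $\E_{z^j}X_j$. Let $F(u,t)=N^{-1}\E X_0$.

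From now on $\E$ refers to the following measure. The matrices $\JJ$ keep their
law. Given $\JJ$, the variables $(z^1,\dots,z^K,\Sigma)$ have the density
\be\label{density}
\exp\sum_{j=1}^{K+1}y_j(X_j-X_{j-1})
\ee
with respect to the Gaussian and counting measures. The function $F$ is convex in
$t$, and $\partial_tF=\E\tilde D$.

Level $j\le K$ is the $\sigma$--field generated by $\JJ,z^1,\dots,z^j$. Level
$K+1$ also contains $\Sigma$. We label level $j$ by any $y\in[y_j,y_{j+1})$, and
level $K+1$ by the symbol $*$, which exceeds every $y$. For $s\in[0,b)\cup\{*\}$
we denote by $\pi_s$ the matrix of level $s$, and by $O_s$ the conditional
expectation of a random variable $O$ at level $s$. We write $M_s$ for the
conditional expectation of $\Sigma$. For any quantities $e^j$ attached to the
levels,
\be\label{layer}
\sum_{j=1}^{K+1}y_j(e^j-e^{j-1})=\int_0^b(e_*-e_y)\,dy .
\ee

Let $\Sigma'$ be a copy of $\Sigma$, conditionally independent given level $s$,
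and let $R_s=N^{-1}\Sigma^T\Sigma'$. Define
$$
\varphi_s(x)=N^{-1}\E\,M_s^Tx(\JJ)M_s,\qquad
\rho(s)^2=\E\|R_s-\pi_s\|^2,\qquad{\cal R}=\int_0^b\rho(y)^2dy,
$$
$$
\kappa(y)=N^{-1}\E\|\Sigma-M_y\|^2,\qquad\chi_L=\int_L^b\kappa(y)\,dy,
$$
$$
v(y)=\|\pi_*\|^2-\E\|R_y\|^2,\qquad\bar v(y)=\|\pi_*\|^2-\|\pi_y\|^2 .
$$
The symbol $o(1)$ denotes terms which vanish when $N\to\infty$ and then
$\eps\to0$, for a fixed path and tilt, uniformly in $u$, $t$ and the level. For
instance, $\rho(*)=o(1)$ and $v\ge-o(1)$.

\stat{Lemma 5}{Let $w=W_\alpha(\JJ)$. For a random matrix $O$ put
\begin{align*}
I_s(y;O)=N^{-2}\,\E\bigl[&M_s^T(O_s-O_{y\wedge s})wM_s\\
&+(\Sigma-M_{y\vee s})^TOwM_s+M_s^TOw(\Sigma-M_{y\vee s})\bigr].
\end{align*}
Let $\nabla_a$ be the gradient in $J_a$. Then
\be\label{ibp}
\varphi_s(W_{a\alpha})=\int_0^b\bigl[\sqrt u\,c_aI_s(y;S)
+2tI_s(y;N\nabla_a\tilde D)\bigr]dy+o(1).
\ee
Both matrices $I_s$ in (\ref{ibp}) have norm at most $C+o(1)$. If $s\le y$ or
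$s=*$, they have norm at most $C\kappa(y)+o(1)$. Moreover,
\be\label{energy}
2N^{-1}\E H(\Sigma)=\sqrt u\int_0^bv\,dy+O(t\chi_0)+o(1),
\ee
and, if $t=0$ or $u\ge1/2$,
\be\label{guerra}
\partial_uF=-\frac14\int_0^b\bar v\,dy-\frac14{\cal R}+O(t\chi_0)+o(1).
\ee
The constants do not depend on the path or on $b$.}

\pf{Proof} Differentiate in a parameter of $X_{K+1}$, and let $O$ be the
derivative of $X_{K+1}$. The derivative of $X_j$ is the conditional expectation of
$O$ at level $j$. By (\ref{density}) and (\ref{layer}), the logarithmic derivative
of the density of the variables up to level $s$ is $\int(O_s-O_{y\wedge s})dy$.
For the conditional density of the remaining variables it is
$\int(O-O_{y\vee s})dy$. So the derivative of $M_s$ is the conditional expectation
at level $s$ of $\int(\Sigma-M_{y\vee s})O\,dy$.

In $\varphi_s(Q_aW_\alpha)$ integrate by parts in the first factor $J_a$. The entry
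$(J_a)_{ik}$ is replaced by $N^{-1}$ times the derivative in the direction
$e_ie_k^T+e_ke_i^T$. This derivative of $X_{K+1}$ is the $ik$ entry of
$\sqrt u\,c_aS+2tN\nabla_a\tilde D$. The derivatives of the density and of the two
factors $M_s$ give the integral in (\ref{ibp}).

It remains to differentiate $w$. An occurrence $w'J_aw''$ of $J_a$ in a monomial
contributes $N^{-1}(\tr w')w''+N^{-1}w'^Tw''$. Up to $o(1)$ the sum of these terms
is $(\omega_0\otimes{\rm id})\partial_aW_\alpha$, where $\partial_a$ is the
noncommutative derivative. Induction on (\ref{wick}) gives
$$
\partial_aW_\alpha=\sum_{i:\,a_i=a}W_{a_1\dots a_{i-1}}\otimes W_{a_{i+1}\dots a_k}.
$$
By (\ref{omega}) with $\lambda=0$, only $\delta_{aa_1}W_{a_2\dots a_k}$ survives. It
cancels the last term of (\ref{wick}). This proves (\ref{ibp}).

The event that some $J_a$ has operator norm above 3 contributes $o(1)$. Outside it,
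$w$ has bounded operator norm. Both $O=S$ and $O=N\nabla_a\tilde D$ have norm at
most $CN$ and are $C\sqrt N$--Lipschitz in $\Sigma$. This gives the first bound. If
$s\le y$ or $s=*$, each nonzero term of $I_s$ is $N^{-2}$ times an expected
conditional covariance, given level $y$, of two functions of $\Sigma$. The product
of their Lipschitz constants is at most $CN$. This gives the second bound.

For (\ref{energy}) take $s=*$ and $w=1$, multiply by $c_a$, sum over $a$ and take
the trace. Use $N^{-2}\E\tr S_yS=\E\|R_y\|^2$.

The logarithmic gradient of (\ref{density}) in $z^j$ is $\sqrt{1-u}$ times
$\int(\Sigma-1_{y\ge y_j}M_y)dy$. Integration by parts in $z^j$ and summation over
$j$ give
$$
N^{-1}\sum_j\E\tr\Sigma^Tz^j=\sqrt{1-u}\int_0^b
\bigl(\|\pi_*\|^2-\E\tr\pi_yR_y+o(1)\bigr)dy .
$$
With (\ref{energy}) this gives (\ref{guerra}), since
$v-2\|\pi_*\|^2+2\E\tr\pi_yR_y=-\bar v-\rho^2$.\qed

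Put $g(\pi)=\lim_{\eps\to0}\limsup_NF(0,0)-\frac14\int\bar v$. For $t=0$,
(\ref{guerra}) gives the bound of Guerra
\be\label{bound}
F(u,0)\le g(\pi)+\frac{1-u}4\int_0^b\bar v\,dy+o(1).
\ee

\bigskip
\noindent{\bf The standard paths}\qquad
Take a partition $0=q_0<\dots<q_K=1$. Let $\gamma$ be the step function equal to
$\gamma_\beta(q_{j-1})$ on $[q_{j-1},q_j)$, and let $b\ge\max\gamma$.

For $d=1$ put $\pi^j=q_j$, $y_j=\gamma(q_{j-1})$, and $r=1$. For $d=2$ fix
$r\in[0,1)$, include it in the partition, and follow \cite{T}:
$$
\pi^j=\begin{pmatrix}q_j&q_j\wedge r\\ q_j\wedge r&q_j\end{pmatrix},\qquad
y_j=\begin{cases}\gamma(q_{j-1})/2,&q_j\le r,\\ \gamma(q_{j-1}),&q_j>r.\end{cases}
$$
In both cases (\ref{layer}) gives $\int\bar v=2d\int q\gamma$.

If we drop the constraint in $F(0,0)$, the sites decouple and we get
$d\,\Phi(0,0)$. Indeed, for $d=2$ the two columns are independent above $r$. Below
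$r$ their fields coincide, and the exponent $\gamma/2$ acts on $2\Phi$. Hence
$g(\pi)\le d\,{\cal P}_b(\gamma)$.

\stat{Definition 6}{A trial sequence with value $f$ consists of numbers
$t_n\downarrow0$ and paths with common $\pi_*$ and $g\le f+Ct_n^2$. It is of type I
if $b=\beta<\infty$ is fixed. It is of type II if the paths are the standard paths
for $\gamma_\infty$, the mesh tends to zero, $b\to\infty$ and $f=df_\infty$.

A sequence of interpolating measures along a trial sequence, with a fixed tilt and
$t=t_n$, is sharp if $u\to1$, ${\cal R}\to0$, and $\eps\to0$, $N\to\infty$ so fast
that the terms $o(1)$ tend to zero.}

By the Parisi formula, for every $\beta\le\infty$ the standard paths give trial
sequences with value $df_\beta$. Below the constants may depend on $\beta$ for
type I and on $r$ for type II, but not on $n$.

For type II put $T_L=\int_0^1(\gamma_\infty-L)_+dq$, which tends to zero as
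$L\to\infty$. Since $\gamma\le\gamma_\infty$,
\be\label{tail}
\int_L^b\|\pi_*-\pi_y\|\,dy\le CT_L,\qquad\int_L^b\bar v\,dy\le CT_L .
\ee
The next lemma allows us to reach zero temperature.

\stat{Lemma 7}{Along a trial sequence, for $u\ge1/2$ and small $t$,
$$
\chi_0\le C(1+{\cal R})+o(1).
$$
Along a sharp sequence of type II, $\limsup\chi_L\le CT_L$ for every $L$, and
$N^{-1}\E H(\Sigma)\to df_\infty$.}

\pf{Proof} For type I, $\chi_0\le d\beta$. For type II, $\pi_*\succeq\delta I$ with
$\delta>0$ depending only on $r$. Up to $o(1)$, the matrix $\pi_*-\E R_y$ is
positive semidefinite and has trace $\kappa(y)$. So, up to $o(1)$,
\be\label{kappa}
2\delta\kappa\le2\tr\pi_*(\pi_*-\E R_y)=v+\E\|R_y-\pi_*\|^2\le v+2\rho^2+2\bar v .
\ee
Here we used $\|\pi_*-\pi_y\|^2\le\bar v$, which follows from
$0\preceq\pi_y\preceq\pi_*$.

Since $H(\Sigma)\le d\max H$, (\ref{energy}) gives
\be\label{vbound}
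\sqrt u\int_0^bv\,dy\le2df_\infty+Ct\chi_0+o(1).
\ee
By Lemma 2, $\int\bar v\le2df_\infty$ and $\int\bar v\to2df_\infty$. Integrating
(\ref{kappa}) and absorbing $Ct\chi_0$, we get the first claim.

Along a sharp sequence $\int_0^L|v-\bar v|\le C\sqrt{L{\cal R}}\to0$. With
(\ref{tail}) this gives $\liminf\int_0^Lv\ge2df_\infty-CT_L$. Then (\ref{vbound})
gives $\limsup\int_L^bv\le CT_L$, and (\ref{kappa}) bounds $\chi_L$. Letting
$L\to\infty$ we also get $\int_0^bv\to2df_\infty$. Now (\ref{energy}) gives the last
claim.\qed

We can now state the transfer principle.

\stat{Proposition 8}{Fix a trial sequence with value $f$ and an observable $D$.
Assume that $\limsup\E D\le0$ along every sharp sequence, for every tilt. Then for
each $\theta>0$ there are $\eps,\eta>0$ such that, with overwhelming probability,
\begin{align*}
\sum_{\Sigma\in{\cal S}_\eps:\ D\ge\theta}e^{\beta H(\Sigma)}&\le e^{\beta N(f-\eta)}
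&&\hbox{for type I},\\
\max_{\Sigma\in{\cal S}_\eps:\ D\ge\theta}H(\Sigma)&\le N(f-\eta)&&\hbox{for type II}.
\end{align*}}

\pf{Proof} Choose a tilt with $|\tilde D-D|\le\theta/8$. We claim that for some $n$
and $\eps$
\be\label{claim}
\limsup_NF(1,t_n)\le f+\theta t_n/2 .
\ee
Otherwise, for each $n$ we can choose $\eps$ and $N$ such that
$F(1,t)>f+\theta t/2$, where $t=t_n$, and the terms $o(1)$ are at most $t^2$. Put
$$
\Theta(u)=F(u,t)-g(\pi)-\frac{1-u}4\int_0^b\bar v\,dy .
$$
Then $\Theta(1)\ge\theta t/2-Ct^2$. Convexity in $t$ and (\ref{bound}) give
$$
\Theta(u)\le t\,\E\tilde D+Ct^2\le Ct .
$$
For large $n$ and $u\ge1/2$, (\ref{guerra}) and Lemma 7 give
$\Theta'\le-{\cal R}/8+Ct$.

Integrating over $[1-\sqrt t,1]$, we find $u$ in this interval with
${\cal R}\le C\sqrt t$. These $u$ define a sharp sequence. Along it
$$
\theta t/2-Ct^2\le\Theta(1)\le\Theta(u)+Ct^{3/2}\le t(\E D+\theta/8)+Ct^{3/2},
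$$
contrary to the assumption. This proves (\ref{claim}).

For $u=1$, $N^{-1}X_0$ is a uniformly Lipschitz function of $\JJ$. By Gaussian
concentration, with overwhelming probability
$$
\sum_{\Sigma\in{\cal S}_\eps}e^{b(H(\Sigma)+tN\tilde D)}\le e^{bN(f+5\theta t/8)} .
$$
If $D\ge\theta$, then $\tilde D\ge7\theta/8$. Both assertions follow with
$\eta=\theta t/4$.\qed

\section{Large random matrices between spin configurations}

We now compute $\varphi_s$ along sharp sequences. Extend a path to a piecewise
linear function $\pi(\tau)$ on $[0,K]$ with $\pi(j)=\pi^j$. Put $y(\tau)=y_j$ on
$(j-1,j)$, and
$$
\Lambda(\tau)=\int_\tau^Ky\,d\pi,\qquad
B_k(\tau)=\int_0^\tau\sum_{i=0}^k\Lambda^i\,\dot\pi\,\Lambda^{k-i}\,d\tau' .
$$
Denote by $B_{k,s}$ the value at level $s$, with $B_{k,*}=B_k(K)$. Note that
$B_0=\pi$ and
\be\label{power}
y\dot B_k=-\frac d{d\tau}\Lambda^{k+1}.
\ee
These matrices satisfy the recursion
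\begin{align}
B_{k+1,s}=\int_0^b\bigl[&\pi_sB_{k,s}-\pi_{y\wedge s}B_{k,y\wedge s}\nonumber\\
&+(\pi_*-\pi_{y\vee s})B_{k,s}+\pi_s(B_{k,*}-B_{k,y\vee s})\bigr]dy.\label{rec}
\end{align}
Indeed, by (\ref{layer}) the right side is the value at the corresponding integer
$\tau$ of
$$
\int_0^\tau y\,d(\pi B_k)+\Lambda B_k+\pi\int_\tau^Ky\,dB_k .
$$
This function vanishes at zero. By (\ref{power}) its derivative is
$\Lambda\dot B_k+\dot\pi\Lambda^{k+1}=\dot B_{k+1}$.

Along a trial sequence $\Lambda$ is bounded. So $B_k$ is bounded and
$\|B_{k,*}-B_{k,y}\|\le C\|\pi_*-\pi_y\|$.

For a standard path use the parameter $q$ and put $\lambda(q)=\int_q^1\gamma$. If
$d=2$, then $\dot\pi$ is the identity above $r$ and the matrix of ones below $r$. In
all cases $\Lambda\dot\pi=\dot\pi\Lambda=\lambda\dot\pi$. Hence
\be\label{standard}
(B_{k,*})_{1d}=\int_0^r(k+1)\lambda(q)^k\,dq .
\ee

\stat{Proposition 9}{Along a sharp sequence,
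$\varphi_*(W_\alpha)-c_\alpha B_{k,*}\to0$ for every word $\alpha$ of length $k$.}

\pf{Proof} Let $\Delta_k(s)$ be the maximum of
$\|\varphi_s(W_\alpha)-c_\alpha B_{k,s}\|$ over the words of length $k$. We prove by
induction that
\be\label{induction}
\Delta_k(*)\to0,\qquad\int_0^L\Delta_k(s)\,ds\to0 .
\ee
Here $L=b$ for type I, and $L$ is arbitrary for type II. For $k=0$ this follows
from $\Delta_0\le\rho$.

Let $\Sigma'$ be a conditionally independent copy of $\Sigma$ at level $s$. The
matrix $N^{-1}M_s^T\Sigma$ is a conditional expectation of $N^{-1}\Sigma'^T\Sigma$.
So it is within $\rho(s)$ of $\pi_s$ in $L^2$. For any levels $s,s'$ we get
$$
N^{-2}\E M_s^TSwM_{s'}=\pi_s\varphi_{s'}(W_\alpha)+O(\rho(s))+o(1).
$$
For $y\le s$, represent $S_y$ by $\Sigma'\Sigma'^T$, with $\Sigma'$ a conditionally
independent copy at level $y$. Then $N^{-1}M_s^T\Sigma'$ is within $\rho(y)$ of
$\pi_y$ in $L^2$, and $N^{-1}\E\Sigma'^TwM_s=\varphi_y(W_\alpha)$. Hence
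$$
N^{-2}\E M_s^TS_ywM_s=\pi_y\varphi_y(W_\alpha)+O(\rho(y))+o(1).
$$
Therefore $I_s(y;S)$ equals the integrand of (\ref{rec}) with $\varphi(W_\alpha)$ in
place of $B_k$, up to $O(\rho(y)+\rho(s))+o(1)$.

Let $s<L$ or $s=*$, and take $L'\ge L$. For $y<L'$ use the last approximation in
(\ref{ibp}). For $y\ge L'$ bound the integrand of (\ref{ibp}) by $C\kappa(y)$, and
that of (\ref{rec}) by $C\|\pi_*-\pi_y\|$. Using (\ref{tail}), we obtain
\begin{align*}
\Delta_{k+1}(s)\le{}&C\int_0^{L'}\bigl[\rho(y)+\rho(s)+\Delta_k(y)+\Delta_k(s)
+\Delta_k(*)\bigr]dy\\
&+CL'(t+1-u)+C(\chi_{L'}+T_{L'})+o(1).
\end{align*}
For type I we take $L'=b$, and the term $\chi_{L'}+T_{L'}$ is absent.

Put $s=*$, or integrate over $s<L$, and let $n\to\infty$. By the induction hypothesis
for $L'$ and Lemma 7, the upper limit is at most $C(1+L)T_{L'}$. Letting
$L'\to\infty$ proves (\ref{induction}) for $k+1$.\qed

\pf{Proof of Theorem 3} It is enough to take $x=W_\alpha$. Use the standard trial
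sequence, with $d=1$, or with $d=2$ and $r\in[0,1)$. Consider the two functions
$$
\pm\Bigl(\phi_{\sigma^1\sigma^d}(x)-\int_0^r\omega_{\lambda_\beta(q)}(x)\,dq\Bigr).
$$
They are uniformly bounded and Lipschitz on the set where $\Sigma$ has entries
$\pm1$ and all $J_a$ have operator norm at most 3. Extend them from this set to
observables $D$. The norm condition holds with overwhelming probability.

By Proposition 9, (\ref{standard}) and (\ref{omega}), $\E D\to0$ along sharp
sequences. So Proposition 8 applies with $f=df_\beta$. With overwhelming
probability, $(N\beta)^{-1}\log\sum e^{\beta H}$ and $N^{-1}\max H$ are arbitrarily
close to $f_\beta$ and $f_\infty$.

For $d=1$ this proves the statements on $\sigma=\sigma'$. For $d=2$ it proves the
statements on pairs with $R$ in a neighborhood of $r$. Finitely many such
neighborhoods cover $[0,1-\delta]$. If $R>1-\delta$, then
$|\phi_{\sigma\sigma'}(x)-\phi_{\sigma\sigma}(x)|\le C\sqrt\delta$, and for small
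$\delta$ we use the case $d=1$. Negative overlaps are reduced to positive ones by
$\sigma'\mapsto-\sigma'$.\qed

\section{The ultrametric space of ground states}

In this section $p=1$. Then $W_\alpha$, for the word of length $k$, is the Chebyshev
polynomial $U_k$, normalized by $U_k(2\cos\psi)=\sin(k+1)\psi/\sin\psi$.

\bigskip
\noindent{\bf The first step}\qquad
We deduce ultrametricity from the coherent states. Let $\Gamma=(r_{ij})$ belong to
the convex hull of the matrices $\xi\xi^T$, $\xi\in\{\pm1\}^3$. For $\beta<\infty$ let
$f_\beta(\Gamma)$ be the infimum of $g(\pi)$ over the paths with $d=3$, $b=\beta$,
$\pi_*=\Gamma$ and $y_1>0$.

We use the theorem of Panchenko that the bound (\ref{bound}) is sharp: for every
$\eps>0$,
\be\label{panchenko}
\liminf_N\frac1{N\beta}\E\log\sum_{\Sigma\in{\cal S}_\eps}e^{\beta H(\Sigma)}
\ge f_\beta(\Gamma).
\ee
This is Theorem 2 of \cite{P2}. The functional there dominates $g(\pi)$, after the
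change of normalization, for every value of its Lagrange multiplier; see the proof of
Lemma 2 of \cite{P2}.

\stat{Proposition 10}{Assume that $f_\beta(\Gamma)\ge3f_\infty$ for all
$\beta<\infty$. Then the matrix ${\cal E}(q)$ with entries
$\sgn(r_{ij})1_{|r_{ij}|>q}$ is positive semidefinite for all $q\in(0,1)$ different
from the $|r_{ij}|$.}

\pf{Proof} For a polynomial $P(\lambda)=P(0)+\sum_kP_k\lambda^{k+1}$ and a path put
${\cal M}(P)=\sum_kP_kB_{k,*}$. By (\ref{power}) and summation by parts,
$$
{\cal M}(P)=\frac{P(\Lambda(0))}{y_1}
-\sum_{j=1}^{K-1}\Bigl(\frac1{y_j}-\frac1{y_{j+1}}\Bigr)P(\Lambda(j))
-\frac{P(\Lambda(K))}{y_K}.
$$
The matrices $\Lambda(j)$ are symmetric. Let $h$ be the characteristic polynomial of
$\Lambda(0)$, rescaled to have a unit vector of coefficients. Then
\be\label{positive}
{\cal M}(h^2P^2)\preceq0\qquad\hbox{for every real polynomial }P .
\ee

Fix $\beta$ and take a trial sequence of type I with value $f=f_\beta(\Gamma)$.
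Passing to a subsequence, we may assume that $h$ converges and that
$B_{k,*}\to B_k^\beta$ for all $k$. The limits satisfy (\ref{positive}).

Fix $k$ and $\theta$. Apply Propositions 8 and 9 to the entries of
$\pm(N^{-1}\Sigma^TU_k(J)\Sigma-B_k^\beta)$, extended to observables as in Section 5.
We may decrease $\eps$ and $\eta$ at will. The $\Sigma\in{\cal S}_\eps$ for which some
entry is at least $\theta$ contribute at most $Ce^{\beta N(f-\eta)}$ to the sum in
(\ref{panchenko}). By concentration the whole sum is at least
$e^{\beta N(f-\eta/2)}$, with overwhelming probability.

The sum has at most $2^{3N}$ terms. So there is $\Sigma\in{\cal S}_\eps$ with all
these entries below $\theta$ and
$$
N^{-1}H(\Sigma)\ge3f_\infty-3\beta^{-1}\log2-\eta .
$$
For small $\eta$ its columns lie in ${\cal G}_{3/\beta}$. Theorem 3(b) now gives
$$
\lim_{\beta\to\infty}B_k^\beta=\int_0^1(k+1)\lambda_\infty(q)^k{\cal E}(q)\,dq .
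$$
Take a convergent subsequence of the polynomials $h$ as $\beta\to\infty$. We obtain a
polynomial $h\ne0$ such that
\be\label{positive2}
\int_0^1(h^2P^2)'(\lambda_\infty(q))\,{\cal E}(q)\,dq\preceq0
\ee
for all polynomials $P$. By approximation this holds for all $P\in C^1[0,1]$.

Let $I\subset(0,1)$ be an open interval on which ${\cal E}$ is constant. Take $P\ne0$
with compact support in the open interval $\lambda_\infty(I)$. Since
$d\lambda_\infty=-\gamma_\infty dq$, integration by parts gives
$$
\int_I(h^2P^2)'(\lambda_\infty(q))\,dq
=\int_I(h^2P^2)(\lambda_\infty(q))\,d\Bigl(\frac1{\gamma_\infty}\Bigr)<0 .
$$
The inequality is strict because $\gamma_\infty$ is strictly increasing. Now
(\ref{positive2}) gives ${\cal E}\succeq0$ on $I$.\qed

\pf{Proof of Theorem 4(a)} If ${\cal E}(q)\succeq0$, it is the Gram matrix of unit
vectors which are pairwise equal, opposite or orthogonal. So $|r_{12}|,|r_{13}|>q$
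implies $|r_{23}|>q$ and $r_{12}r_{13}r_{23}>0$.

The matrices $\Gamma$ which violate one of the inequalities in (a), or turn it into an
equality, form a compact set. By Proposition 10, each of them has
$f_\beta(\Gamma)<3f_\infty$ for some $\beta$. By (\ref{bound}) with $u=1$ and
concentration, there is then a neighborhood of $\Gamma$ which, with overwhelming
probability, contains no overlap matrix of three states from ${\cal G}_\eta$, for small
$\eta$. A finite covering completes the proof.\qed

\bigskip
\noindent{\bf The second step}\qquad
We show that every near ground state has the required neighbors.

\medskip
\pf{Proof of Theorem 4(b)} Use the trial sequence of type II with $d=1$, and the
observable
$$
D(\sigma^0,J)=1\wedge\min_{\sigma^1,\dots,\sigma^m}\Bigl[
\sum_{i=1}^m\Bigl(f_\infty-\frac{H(\sigma^i)}N\Bigr)_+
+\sum_{0\le i<j\le m}|R_{ij}-q_{ij}|\Bigr].
$$
By Proposition 8 it suffices to show that $\E D\to0$ along sharp sequences.

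We have ${\cal R}\to0$, and $\gamma_\infty$ is continuous and strictly increasing. So
for each value $q$ among the $q_{ij}$ we can choose levels $y(q)\to\gamma_\infty(q)$
with $\rho(y(q))\to0$ and $\pi_{y(q)}\to q$. For large $n$ these levels are ordered in
the same way as the values $q$.

Generate $m+1$ copies of the variables $(z^1,\dots,z^K,\sigma)$ with common $J$. Copies
$i$ and $j$ coincide up to level $y(q_{ij})$ and are conditionally independent after it.
This is consistent because the $q_{ij}$ are ultrametric. Then
$\E|R_{ij}-q_{ij}|\to0$.

By Lemma 7, $N^{-1}\E H(\sigma^i)\to f_\infty$. Also $H(\sigma^i)\le\max H$, and
$N^{-1}\max H\to f_\infty$ in $L^1$. Hence $\E(f_\infty-H(\sigma^i)/N)_+\to0$. Taking
these copies in the minimum, we get $\E D\to0$.\qed

\section{The spectral law and the Cuntz state}

Let $E_i$ and $\psi_i$ be the eigenvalues and the orthonormal eigenvectors of $J$. The
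spectral measure of a configuration is
$$
\nu_\sigma=N^{-1}\sum_i(\sigma\cdot\psi_i)^2\,\delta_{E_i}.
$$

\stat{Corollary 11}{In the sense of Theorem 3, and so for $\beta=\infty$ uniformly over
the near ground states, $\nu_\sigma$ converges weakly to
$$
n_\beta(E)\frac{\sqrt{4-E^2}}{2\pi}\,dE,\qquad
n_\beta(E)=\int_0^1\frac{1-\lambda_\beta(q)^2}
{\bigl(1-\lambda_\beta(q)E+\lambda_\beta(q)^2\bigr)^2}\,dq .
$$
This limit determines $\gamma_\beta$. For $\beta\le1$,
$n_\beta(E)=(1+\beta^2-\beta E)^{-1}$. For $1<\beta\le\infty$, $n_\beta(2-\delta)$ is of
order $\delta^{-5/4}$ as $\delta\to0$, and the limiting mass of $[2-\delta,2]$ is of order
$\delta^{1/4}$.}

\pf{Proof} By (\ref{wick}),
$U_k(\sum c_aQ_a)=\sum_{|\alpha|=k}c_\alpha W_\alpha$. So Theorem 3 gives
$$
\int U_k\,d\nu_\sigma\to(k+1)\int_0^1\lambda_\beta(q)^k\,dq .
$$
The $U_k$ are orthonormal for the semicircle law, $\lambda_\beta(q)<1$ for $q>0$, and
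$$
\sum_k(k+1)\lambda^kU_k(E)=\partial_\lambda\frac{\lambda}{1-\lambda E+\lambda^2}
=\frac{1-\lambda^2}{(1-\lambda E+\lambda^2)^2}.
$$
This gives the limit, and its explicit form for $\lambda_\beta=\beta(1-q)$. The moments
determine the distribution of the monotone function $\lambda_\beta$. Hence they determine
this function and its derivative $-\gamma_\beta$.

Aronow and Lopatto \cite[Section 1.2, Step 4]{AL2} show that
$C^{-1}q\le\gamma_\beta(q)\le Cq$ near zero, uniformly in $\beta\ge\beta_0>1$. The bounds
extend to $\beta=\infty$, since $d\gamma_\beta\to d\gamma_\infty$ vaguely \cite{ACZ}. Thus
$1-\lambda_\beta(q)$ is of order $q^2$. Therefore $n_\beta(2-\delta)$ is of the order of
$\int_0^1q^2(q^4+\delta)^{-2}dq$, that is, of $\delta^{-5/4}$.\qed

We can now say where the Cuntz algebra appears. Formula (\ref{main}) extends the limiting
functionals from the polynomials in $Q_a$ to the whole quantum Boltzmann algebra. A single
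configuration gives the state $\int_0^1\omega_{\lambda_\beta(q)}dq$. Since
$\lambda_\beta(q)<1$ for $q>0$, this is a density matrix in the Fock space at every
temperature, including zero.

Two configurations with a small overlap $r>0$ give, after normalization,
$$
\lim_{r\to0}\frac1r\int_0^r\omega_{\lambda_\beta(q)}\,dq=\omega_{\min(\beta,1)} .
$$
We have $\omega_\lambda(1-\sum_aA_a^\dag A_a)=1-\lambda^2$. So this limit satisfies the Cuntz
relation exactly when $\beta\ge1$.

Let $p$ be prime and $c_a=p^{-1/2}$. The representation of \cite{K} in $L^2({\mathbb Z}_p)$
is given by $A_a\xi(x)=p^{-1/2}\xi(a+px)$. The constant function satisfies $A_a1=c_a1$, so its
vector state is $\omega_1$. It is cyclic, because the creators generate from it the
indicators of all disks. Thus the $p$--adic representation is the GNS representation of the
state at the root of the Parisi hierarchy, for all $\beta\ge1$.

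\section{Discussion}

Replicating the disorder in the statistic sum does not produce a quenched state. The copies
of the disorder do detect the phase transition through their matrix elements between spin
configurations. These are integrals of free coherent states, with the eigenvalue
(\ref{lambda}) at level $q$. At the critical temperature the eigenvalue at the root reaches 1,
and the root state becomes the Cuntz state.

At zero temperature the description is uniform. All near ground states have the same replica
functional, and any one of them, together with $J$, determines the Parisi order parameter in
the limit. By Theorem 4, the limiting overlap matrices of near ground states are exactly the
nonnegative ultrametric ones, up to the flips $\sigma\mapsto-\sigma$. The prime $p$ plays no
special role, since the disks for all $p$ pass through every state.

The zero temperature statements use the full support theorem of the preprints \cite{C},
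\cite{O2}. We treat Gaussian disorder in zero field and give no rate for $\eta$ in terms of
$\theta$. Extrapolated to $\delta=N^{-2/3}$, Corollary 11 agrees with the weight $N^{-1/6}$ of
the top eigenvector predicted in \cite{S}, \cite{DS}. Our proof covers only fixed $\delta$, and
we do not prove that prediction.

\end{document}
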